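\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\A{{\mathsf A}}
\def\tr{{\rm tr}\,}

\begin{document}
\title{Critical coupling and cutoff-scale composite fermions\\ in the strongly coupled four-fermion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study without approximation the lattice four-fermion theory of the top-bottom doublet, for which an ultraviolet fixed point with light composite particles has been proposed. For $N_c\ge12$ colors we prove that the transition between the symmetry-breaking phase and the strong-coupling symmetric phase exists, with $0.45\le G_{\rm crit}/a^2\le67$ uniformly in $N_c$. The main tool is an infrared bound supplied by the fermion kinetic term alone. We also bound the correlation functions by those of free massive fields. For $N_c\ge30$ it follows that every fermion, elementary or composite, is heavier than $0.4/a$ at the critical coupling, whatever the order of the transition. For $N_c=3$ we prove the transition and the cutoff-scale masses when the operator has a nearest-neighbor form factor. For the on-site operator with $N_c=3$, the masses exceed $0.67/a$ at the previously estimated critical coupling, and the existence of a broken phase remains open.
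\end{abstract}

\maketitle

\noindent
{\bf Introduction.}
\hskip0.1cm
The chiral gauge symmetries of the standard model (SM) forbid fermion mass terms, and four-fermion interactions offer two ways around this obstruction. At moderate coupling a bilinear condenses, as in the Nambu--Jona-Lasinio model \cite{njl} and its top-quark version \cite{bhl}. At strong coupling an elementary fermion can pair with a three-fermion bound state and become massive while no symmetry is broken \cite{ep}.

Xue \cite{xue} studied the transition between these regimes for the operator
\begin{equation}
G\left[(\bar\psi^{i}_Lt_{R})(\bar t_{R}\psi_{Li})+(\bar\psi^{i}_Lb_{R})(\bar b_{R}\psi_{Li})\right],
\label{op}
\end{equation}
where $N_c$ colors are summed in each bracket. From the signs of approximate $\beta$-functions, he argued that the critical coupling is an ultraviolet (UV) stable fixed point. Its scaling region would contain composite bosons and fermions of mass $\M\approx\xi^{-1}\ll\Lambda=\pi/a$, where $\xi$ is the correlation length and $a$ the lattice spacing. The lowest order of the hopping expansion gave $G_{\rm crit}=2N_ca^2$, and the true value was left to simulations. The proposal was developed in Refs.~\cite{xue16,xue22}; the latter retains this estimate and argues for a weakly first-order transition. Neither the transition nor the scaling of the masses was proved.

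Work on related lattice Yukawa models suggests a different picture. Large-$N$ expansions, mean-field theory and simulations \cite{hn,st,bock,gpr,gj} indicate that the strong-coupling transition is that of a spin model, with fermions that stay heavy. The expectation confirmed below is due to these authors. For models with few flavors, the presence of an intermediate broken phase is still being examined numerically \cite{ac,smg}.

Rigorous results are fewer. Salmhofer and Seiler \cite{ss} and Goto and Koma \cite{gk} proved chiral symmetry breaking by the method of infrared bounds \cite{fss,fils}, using a nearest-neighbor interaction between bilinears that Eq.~(\ref{op}) does not have. Fabbri and Goller \cite{fg} treated an on-site interaction with many flavors, for a discrete symmetry in two dimensions. For the Hubbard Hamiltonian, recent preprints establish N\'eel order at strong coupling \cite{ms} and a lower bound on the Mott gap \cite{mott}. We know of no proof of continuous symmetry breaking for a four-dimensional Euclidean theory such as (\ref{op}), or of a fermion mass bound that holds through its transition.

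We adopt the regularization of Ref.~\cite{xue}, with naive fermions and no gauge couplings. The lattice is a torus of $V=L^4$ sites, with $L\ge4$ even and antiperiodic boundary conditions. In units $a=1$, the weight is $e^{-S}$ with
\begin{align}
S&=\sum_{x,\mu}\left(\bar\psi_x\gamma_\mu\psi_{x+\hat\mu}-\bar\psi_{x+\hat\mu}\gamma_\mu\psi_x\right)-\sum_{x,y}K_{xy}\sum_{i,j=1}^2M_{ij}(x)\bar M_{ij}(y),\label{action}\\
M_{ij}&=\bar\psi_iP_R\psi_j,\qquad \bar M_{ij}=\bar\psi_jP_L\psi_i,\qquad K=g+J\A .\nonumber
\end{align}
Here $i,j$ label $(t,b)$, $\A$ is the adjacency matrix of the lattice, and
\[
n=2N_c,\qquad \G=G/a^2,\qquad g=4\G,\qquad J=gr/8,\qquad 0\le r<1 .
\]
The factor $4$ comes from absorbing the $1/2$ of the lattice derivative into the fields. The theory of Ref.~\cite{xue} is $r=0$. For $r>0$ the same operator has the form factor $\hat K(p)=g(1+r)-J\hat p^2$, where $\hat p^2=\sum_\mu(2-2\cos p_\mu)$. The action has a $U_L(2)\times U_R(2)$ symmetry, whose breaking we measure by
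\begin{equation}
\sigma=\bar tt/\sqrt2,\qquad c(x-y)=\langle\sigma_x\sigma_y\rangle,\qquad \Sigma^2=\limsup_{L\to\infty}\frac1V\sum_xc(x).
\end{equation}
At $r=0$ we define $\G_{\rm crit}=\sup\{\G:\Sigma^2>0\}$. At fixed $\G$ we define $r_{\rm crit}=\inf\{r:\Sigma^2>0\}$.

In this Letter we prove the bounds collected in Tab.~\ref{tab}. We first establish the symmetry-breaking phase, by showing that an anticommuting kinetic term yields an infrared bound for a bilinear. We then establish the symmetric phase for all $\G\ge67$. Finally we bound the fermion masses by an argument that is insensitive to the phase of the theory. In the cases covered, the transition exists but no composite fermion scales with $\xi^{-1}$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$N_c$ & held fixed & location of the transition & fermion masses there\\
\hline
$\ge12$ & $r=0$ & $0.45\le\G_{\rm crit}\le67$ & --\\
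$\ge30$ & $r=0$ & $0.72\le\G_{\rm crit}\le67$ & $\M a>0.4$\\
sufficiently large & $r=0$ & $0.806\le\G_{\rm crit}\le67$ & $\M a\ge\frac12\ln N_c-{\mathcal O}(1)$\\
$\ge3$ & $\G\ge67$ & $0<r_{\rm crit}\le2/3$ & $\M a>3$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds proved for the theory (\ref{action}). The mass bounds apply to every state that carries quark number.}\label{tab}
\end{table}

\medskip\noindent
{\bf The auxiliary field and hopping expansion.}
\hskip0.1cm
Let $\Phi_x$ be a complex $2\times2$ matrix whose entries are independent Gaussian fields of covariance $K$, with measure $\mu_K$. The interaction is generated by the Yukawa term $\bar\psi(\Phi P_R+\Phi^\dagger P_L)\psi$. The substitution $\psi_x=\gamma_0^{x_0}\cdots\gamma_3^{x_3}\chi_x$, with the inverse matrix for $\bar\psi_x$, diagonalizes the spin \cite{ks}. It turns $\gamma_5$ into $\epsilon_x\gamma_5$, where $\epsilon_x=\pm1$ is the parity of the site.

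The color and spin indices now label $2n$ {\it species} of staggered doublets. Of these, $n$ have the fermion matrix
\[
Q=D+\hat\Phi,\qquad \hat\Phi_x=\Phi_x\ \ (x\ {\rm even}),\qquad \hat\Phi_x=\Phi_x^\dagger\ \ (x\ {\rm odd}),
\]
where $D$ is real and antisymmetric, with entries $\pm1$ on links. The other $n$ have $D+\hat\Phi^\dagger=\epsilon Q^\dagger\epsilon$. Therefore
\begin{equation}
Z=\int d\mu_K\,|\det Q|^{2n}=\int d\mu_g\,|F|^2,\qquad
F=\exp\Big(J\sum_{\langle xy\rangle}\sum_{ij}\frac{\partial^2}{\partial\hat\Phi_{x,ij}\,\partial\hat\Phi_{y,ji}}\Big)(\det Q)^n .
\label{Z}
\end{equation}
In the second form, $\mu_g$ is the product measure of variance $g$. This form holds because the covariance $J\A$ joins sites of opposite parity, so it contracts $\hat\Phi$ with $\hat\Phi$ and $\hat\Phi^\dagger$ with $\hat\Phi^\dagger$. Inserting a bilinear amounts to differentiating $|F|^2$ with respect to $\Phi$. In particular, $c$ is real.

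Write $F=\sum_lF_l$, where $F_l$ is homogeneous of degree $2n-l_x$ in each $\hat\Phi_x$ and $l_x\ge0$. The $F_l$ are orthogonal in $L^2(\mu_g)$, so $P(l)=\|F_l\|^2/Z$ is a probability distribution. The term $l=0$ gives
\[
Z\ge z_0^V,\qquad z_0=\int d\mu_g\,|\det\Phi_x|^{2n}\propto g^{2n}.
\]

For a set $X$ of $|X|$ sites with $E$ internal links, let $F^X$ be the same polynomial for the theory restricted to $X$. Let $Z_X(\tau)$ be its partition function after the scaling $D\to\sqrt\tau D$, $J\to\tau J$. With $|l|=\sum_xl_x$ and $\tau r<1$, we have
\begin{equation}
Z_X(\tau)=\sum_l\tau^{|l|}\|F^X_l\|^2\le (z_0B)^{|X|}\,e^{4\tau E/g},\qquad B=\frac{(1+\tau r)^{2n+4}}{(1-\tau r)^4}.
\label{had}
\end{equation}
To prove the inequality, recall that the determinant of a positive block matrix is at most the product of the determinants of its diagonal blocks. Applied to $QQ^\dagger$, this gives
\[
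|\det Q|^2\le\prod_{x\in X}\det(W_x+\tau d_x),\qquad W_x=\Phi_x\Phi_x^\dagger,
\]
where $d_x$ counts the neighbors of $x$ in $X$. Under $\mu_g$, the matrix $W_x$ has density proportional to $e^{-\tr W/g}$ on positive $2\times2$ matrices. Shifting $W$ gives $\int d\mu_g\det(W+b)^n\le z_0e^{2b/g}$ for $b\ge0$, which proves (\ref{had}) at $r=0$.

For $r>0$, the spectrum of the scaled covariance lies between $g(1-\tau r)$ and $g(1+\tau r)$. Its Gaussian density is therefore at most $[(1+\tau r)/(1-\tau r)]^{4|X|}$ times that of $\mu_{g(1+\tau r)}$. The same estimate then produces the factor $B$.

Each site carries $8n$ Grassmann generators. Let $8n\rho$ be the expectation of the kinetic term of $-S$ on one link. It is the same for all links by lattice symmetry. Invariance of the integral under a common rescaling of the generators gives
\[
2\langle-S_{\rm kin}\rangle+4\langle-S_{\rm int}\rangle=8nV .
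\]
The eight components $\sigma^A$, namely $(M_{ij}+\bar M_{ij})/\sqrt2$ and $i(M_{ij}-\bar M_{ij})/\sqrt2$, are all equivalent to $\sigma$ under the chiral symmetry. We thus obtain the sum rule
\begin{equation}
\frac1V\sum_p\hat K(p)\,\hat c(p)=\frac{n\kappa}2,\qquad \kappa\equiv1-8\rho .
\label{sum}
\end{equation}

At $r=0$, differentiating $Z(\tau)$ on the whole torus at $\tau=1$ shows that the mean of $|l|$ under $P$ is $16nV\rho$. Jensen's inequality and Eq.~(\ref{had}), with $\tau=e=2.718\ldots$ and $E=4V$, give
\[
\exp(16nV\rho)\le Z(e)/Z(1)\le\exp(16eV/g).
\]
Hence
\begin{equation}
\kappa\ge1-\frac{e}{N_c\G}\qquad(r=0).
\label{kap}
\end{equation}

\medskip\noindent
{\bf The infrared bound and symmetry-breaking phase.}
\hskip0.1cm
We now prove that, for every $N_c$ and every $p\ne0$,
\begin{equation}
\hat c(p)\le\frac z{\hat p^2},\qquad z=n(1-2\rho)=\frac{n(3+\kappa)}4 .
\label{ir}
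\end{equation}
For $J>0$ the bound also holds with $z=1/J$, which is the familiar type \cite{fss,ss}. The point of Eq.~(\ref{ir}) is that it survives at $J=0$. As in the K\"all\'en--Lehmann sum rule, a commutator limits the spectral weight.

Cut the torus into halves $T_\pm$ by two planes normal to the direction $\mu$ and lying midway between sites. Let $\vartheta$ be the reflection in these planes, and let $\partial$ be the set of sites of $T_+$ next to them. Following Ref.~\cite{os}, define an antilinear, order-reversing map by
\[
\Theta\psi_x=\bar\psi_{\vartheta x}\gamma_\mu,\qquad\Theta\bar\psi_x=\gamma_\mu\psi_{\vartheta x}.
\]
It sends $\bar\psi_x\Gamma\psi_y$ to $\bar\psi_{\vartheta y}\gamma_\mu\Gamma^\dagger\gamma_\mu\psi_{\vartheta x}$. Hence $\Theta\sigma^A_x=\sigma^A_{\vartheta x}$, and
\begin{equation}
-S=-S_+-\Theta S_++\sum_{b\in\partial}\Big(\sum_{\zeta\ {\rm at}\ b}\zeta\,\Theta\zeta+J\sum_A\sigma_b^A\,\Theta\sigma_b^A\Big).
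\end{equation}
Here $S_+$ depends only on $T_+$, and $\zeta$ runs over the generators. Antiperiodicity provides the same sign on both planes.

The exponential of the last sum equals $\sum_\alpha E_\alpha\Theta E_\alpha$. The index $\alpha$ lists a set $Y$ of generators on $\partial$ and integers $k_{bA}\ge0$, and
\[
E_\alpha=\prod_{\zeta\in Y}\zeta\ \prod_{b,A}\frac{(\sqrt J\sigma_b^A)^{k_{bA}}}{\sqrt{k_{bA}!}} .
\]
Regard $\alpha$ as an occupation-number basis of a Fock space, with a fermionic mode for each $\zeta$ and a bosonic mode for each $(b,A)$. To an even polynomial $O$ on $T_+$ assign the vector $v(O)$ with components proportional to $\int_{T_+}e^{-S_+}OE_\alpha$. Normalize so that $\Omega=v(1)$ is a unit vector. Only even sets $Y$ contribute, so the full integral factorizes:
\begin{equation}
\langle\Theta O\cdot O'\rangle=\big(v(O),v(O')\big).
\end{equation}

By the definition of $v$, multiplying $O$ on the right by a generator on $\partial$ acts as the corresponding fermionic annihilation operator. In a chiral basis, $\sqrt2\sigma_b$ is a sum of $2n$ products of two generators, and each of the $4n$ top-quark generators appears once. Therefore
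\begin{equation}
v(\sigma_bO)=a_b\,v(O),\qquad a_b=\frac1{\sqrt2}\sum_{k=1}^{2n}c_k'c_k,\qquad [a_b,a_{b'}^\dagger]=\delta_{bb'}\Big(n-\frac12N_b\Big),
\end{equation}
where $c_k,c_k'$ annihilate these $4n$ modes and $N_b$ is their total occupation number.

Inserting $\zeta\Theta\zeta$ selects the terms with $\zeta\in Y$, so $\langle\zeta\Theta\zeta\rangle$ is the mean occupation of $\zeta$ in $\Omega$. By flavor symmetry $(\Omega,N_b\Omega)=4n\rho$, and thus
\begin{equation}
(\Omega,[a_b,a^\dagger_{b'}]\Omega)=z\,\delta_{bb'} .
\label{comm}
\end{equation}
If $J>0$, we may instead take $a_b$ to be $J^{-1/2}$ times the bosonic annihilation operator of $\sigma_b$. The relation $v(\sigma_bO)=a_bv(O)$ still holds, and Eq.~(\ref{comm}) holds with $z=1/J$. The rest of the argument is the same for both choices.

For real $f_b$, put
\[
s=\sum_bf_b\sigma_b,\qquad C=s-\Theta s,\qquad \eta=\sum_bf_b(a_b^\dagger-a_b)\Omega .
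\]
Moving the creation operators across the scalar product and using Eq.~(\ref{comm}) gives
\[
(\eta,v(O))=\langle CO\rangle,\qquad \|\eta\|^2=z|f|^2-\langle C^2\rangle .
\]
Since $\Theta C=-C$, the complex conjugate of $\langle CO\rangle$ is $-\langle C\,\Theta O\rangle$. It follows that
\begin{equation}
\big\langle\Theta(O+C)\cdot(O+C)\big\rangle+z|f|^2=\|v(O)-\eta\|^2\ge0 .
\label{key}
\end{equation}

Let $\Delta=8-\A$. For real functions on the torus define
\[
X(\varphi)=\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)(\sigma_x-\sigma_y),\qquad
q(\varphi,\varphi')=\langle X(\varphi)X(\varphi')\rangle-z(\varphi,\Delta\varphi'),
\]
and write $q(\varphi)=q(\varphi,\varphi)$. Suppose $\varphi$ is supported in $T_+$, and let $f$ be its restriction to $\partial$. Then $X(\varphi)=O+C$ with $O$ on $T_+$, while $X(\vartheta\varphi)=\Theta X(\varphi)$ and $(\vartheta\varphi,\Delta\varphi)=-|f|^2$. So Eq.~(\ref{key}) says that $q(\vartheta\varphi,\varphi)\ge0$. Applying this to the difference of two functions $\varphi_1,\varphi_2$ supported in $T_+$ gives
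\begin{equation}
q(\varphi_1+\vartheta\varphi_2)\le\tfrac12q(\varphi_1+\vartheta\varphi_1)+\tfrac12q(\varphi_2+\vartheta\varphi_2).
\label{refl}
\end{equation}

We finish with the maximization argument of Ref.~\cite{fils}. Given $\varphi$, maximize $q$ over the finitely many functions with values in the range of $\varphi$. Choose a maximizer with the fewest links on which it jumps. If it has a jump, cut through that link. By Eq.~(\ref{refl}), both reflected functions are maximizers, and one of them has fewer jumps, a contradiction. The maximizer is therefore constant, and $q(\varphi)\le0$. For a real plane wave this reads $(\hat p^2)^2\hat c(p)\le z\hat p^2$, which proves Eq.~(\ref{ir}).

Insert Eq.~(\ref{ir}) into the sum rule (\ref{sum}), using $\hat K(p)>0$. As $L\to\infty$,
\begin{equation}
\hat K(0)\,\frac{\hat c(0)}V\ge\frac{n\kappa}2-z\big[\hat K(0)I-J\big]-o(1),\qquad I=\int_{[-\pi,\pi]^4}\frac{d^4p}{(2\pi)^4}\frac1{\hat p^2}=0.15493\ldots,
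\label{lro}
\end{equation}
where the value of $I$ is taken from Ref.~\cite{lw}. For $r=0$ and $2I\G<1$, Eq.~(\ref{kap}) now gives
\begin{equation}
\Sigma^2\ge\frac{N_c}{4\G}\left[(1-2I\G)\Big(1-\frac e{N_c\G}\Big)-6I\G\right].
\label{cond}
\end{equation}
The bracket increases with $N_c$. It exceeds $0.008$ at $(N_c,\G)=(12,\,0.45)$ and at $(30,\,0.72)$. For any fixed $\G<1/(8I)=0.8068\ldots$ it is positive once $N_c$ is large enough. This proves spontaneous symmetry breaking by the on-site operator (\ref{op}), and the lower bounds on $\G_{\rm crit}$ in Tab.~\ref{tab}.

\medskip\noindent
{\bf The strong-coupling symmetric phase.}
\hskip0.1cm
We next show that $c(x)$ decays exponentially for $\G\ge67$ and small $r$, including $r=0$, for every $N_c$. We control the connected components of the support of $l$, which play the role of the fermion bags of Ref.~\cite{ac}.

Expand the determinants in $F$ over permutations, and call each factor $D_{xy}$ a hop. At every site, as many hops enter as leave. The number $l_x$ is the number of hops leaving $x$ plus the number of derivatives in Eq.~(\ref{Z}) acting at $x$. Hops and pairs of derivatives thus join neighboring sites of the support, which have opposite parity. This has two consequences.

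First, $F_l$ is a product of $(\det\hat\Phi_x)^n$ over the sites with $l_x=0$ and of a factor $F^X_l$ for each component $X$. Second, if $F_l\ne0$, every component is neutral:
\begin{equation}
\sum_{x\in X}\epsilon_xl_x=0 .
\label{neut}
\end{equation}

By the factorization and Eq.~(\ref{had}), for $\tau\ge1$,
\[
P(X\ \hbox{is a component})\le z_0^{-|X|}\sum_{{\rm supp}\,l=X}\|F_l^X\|^2\le(B/\tau)^{|X|}e^{4\tau E/g}.
\]
Choose $\tau=\frac g2\ln\frac54$, so that the exponential equals $(5/4)^{2E}$. The number $h$ of sites adjacent to $X$ and outside it satisfies $h\le8|X|-2E$. Therefore
\begin{equation}
P(X\ \hbox{is a component})\le\lambda^{|X|}\Big(\frac15\Big)^{|X|}\Big(\frac45\Big)^{h},\qquad
\lambda=5\Big(\frac54\Big)^8\frac B\tau<\frac{66.8\,B}{\G}.
\end{equation}
The last two factors in the probability bound give the chance that $X$ is a cluster in site percolation of density $1/5$. Their sum over all $X$ containing a given site is at most one. If $\lambda<1$, a given site thus lies in a component of at least $k$ sites with probability at most $\lambda^k$.

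Let $x,y$ be at lattice distance $d\ge2$. Gaussian integration by parts gives
\[
4g^2c(x-y)=\frac1Z\,{\rm Re}\sum_{l,l'}\int d\mu_g\,O\,F_l\bar F_{l'},\qquad O=\tr\Phi_x^\dagger\Phi_y .
\]
Integrate over the overall phase of each $\hat\Phi$. A term survives only if $l'-l=\pm1$ at $x$ and at $y$, and $l'=l$ elsewhere. Applying Eq.~(\ref{neut}) to both $l$ and $l'$ shows that $x$ and $y$ are connected in the union of the two supports. So $l$ belongs to the event ${\mathcal E}$ that a neighbor of $x$ lies in a component of at least $d-1$ sites, and $P({\mathcal E})\le8\lambda^{d-1}$.

Under the weight $|F_l|^2d\mu_g$, the variables $\tr\Phi_x^\dagger\Phi_x$ are independent, with means $g(2n-l_x+4)$. Hence $\|OF\|^2\le g^2(2n+4)^2Z$. The Cauchy--Schwarz inequality, applied to $\sum_{l\in{\mathcal E}}F_l$ and $\bar OF$, yields
\begin{equation}
|c(x-y)|\le\frac{\sqrt2\,(n+2)}g\,\lambda^{(d-1)/2}.
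\label{sym}
\end{equation}

At $r=0$ we have $B=1$, so $\lambda<1$ and $\Sigma^2=0$ for all $\G\ge67$. By continuity of $B$, the same holds for small $r>0$ at fixed $\G$ and $N_c$. This proves the upper bound on $\G_{\rm crit}$ and shows that $r_{\rm crit}>0$. In particular, the critical coupling does not grow with $N_c$, and the estimate $\G_{\rm crit}=2N_c$ is excluded for $N_c\ge34$.

\medskip\noindent
{\bf Fermion masses and the scaling region.}
\hskip0.1cm
Define
\begin{equation}
m^2=(n!)^{1/n}\,g\left[1+\frac{r^2}{8(1-r^2)}\right]^{-1},
\label{m}
\end{equation}
and assume $m>8$. Then $R=(m-\A)^{-1}$ is a free massive scalar propagator with nonnegative entries. Consider a monomial $O$ that contains, for each species $s$, fields $\chi$ at sites $x^s_1,\dots,x^s_{k_s}$ and fields $\bar\chi$ at $y^s_1,\dots,y^s_{k_s}$, with arbitrary flavors. Monomials with unequal numbers have zero expectation. We prove that
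\begin{equation}
|\langle O\rangle|\le\prod_{s=1}^{2n}{\rm per}\big[R(x^s_i-y^s_j)\big]_{i,j\le k_s},
\label{per}
\end{equation}
where per denotes the permanent. The proof uses a one-site decoupling inequality, an idea taken from the theory of Anderson localization \cite{am}. Here we apply it to the $2n$-th moment, where the fermion determinant cancels the denominators of the propagators.

Let $\Phi$ have independent complex Gaussian entries of variance $g'$ and arbitrary means. Let $u={\rm adj}(\Phi)v+w$, where adj is the adjugate matrix and $v,w\in{\mathbb C}^2$ are fixed. Then
\begin{equation}
{\mathbb E}\,|\Phi u|^{2n}\ge n!\,g'^{\,n}\,{\mathbb E}\,|u|^{2n}.
\label{dec}
\end{equation}
Indeed, ${\rm adj}(\Phi)v={\rm adj}(U\Phi)Uv$ for $U\in SU(2)$, so we may take $v$ along the first axis. Then $u=v_1(\Phi_{22},-\Phi_{21})+w$ depends only on the second row of $\Phi$. Given that row, $(\Phi u)_1$ is a constant plus a centered complex Gaussian $\omega$ of variance $g'|u|^2$. The powers of $\omega$ are orthogonal, so the $2n$-th moment is at least ${\mathbb E}|\omega|^{2n}=n!\,(g'|u|^2)^n$. This proves Eq.~(\ref{dec}).

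Under $\mu_K$, conditioned on all other sites, $\hat\Phi_x$ is a matrix of this kind with $1/g'=(K^{-1})_{xx}$. The number of closed walks $(\A^k)_{xx}$ vanishes for odd $k$ and is at most $8^{k-1}$ for even $k\ge2$. The geometric series for $K^{-1}$ therefore gives $(n!)^{1/n}g'\ge m^2$.

For a single species write $[O]=\int d\bar\chi\,d\chi\,e^{-\bar\chi Q\chi}O$, and let $\|\cdot\|_{2n}$ be the norm in $L^{2n}(\mu_K)$. Fix a monomial $O$ with barred fields at $y_1,\dots,y_k$, and set $u_{x,i}=[\chi_{x,i}O]$. There are only two flavors and $\chi_{x,i}$ is already present, so $u_x$ is at most linear in $\hat\Phi_x$. Using $\chi_j\chi_i=\varepsilon_{ji}\chi_1\chi_2$, its linear part is $\sum_{j',j}t_{j'}\hat\Phi_{x,j'j}\,\varepsilon_{ji}$, with $t$ independent of $\hat\Phi_x$. This equals ${\rm adj}(\hat\Phi_x)v$ with $v=(-t_2,t_1)$. Hence Eq.~(\ref{dec}) gives
\[
\|\hat\Phi_xu_x\|_{2n}\ge m\,\|u_x\|_{2n}.
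\]
The Schwinger--Dyson equation $(Qu)_{x,i}=[\partial O/\partial\bar\chi_{x,i}]$ and the triangle inequality then imply
\begin{equation}
m\|u_x\|_{2n}\le\sum_y\A_{xy}\|u_y\|_{2n}+\sum_{j=1}^k\delta_{xy_j}\|[O_j]\|_{2n},
\end{equation}
where $O_j$ is $O$ without its $j$-th barred field. Since $R$ has nonnegative entries,
\[
\|u_x\|_{2n}\le\sum_jR(x-y_j)\,\|[O_j]\|_{2n}.
\]
This is the row expansion of a permanent. By induction on $k$, the norm for each species is at most $\|\det Q\|_{2n}$ times its permanent. The species with matrix $D+\hat\Phi^\dagger$ obey the same bound. H\"older's inequality for the product of the $2n$ species, with $Z=\|\det Q\|_{2n}^{2n}$, proves Eq.~(\ref{per}).

Now let $O$ be a local operator that changes the number of quarks of some color. Every fermionic operator is a sum of such operators, including the three-fermion states of Ref.~\cite{xue}. For any local $O'$, each term in the bound (\ref{per}) on $\langle O(x)O'(0)\rangle$ contains a propagator $R$ joining the two operators. The remaining factors are at most $1/(m-8)$ each. In infinite volume,
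\[
\sum_xR(x)e^{\omega x_0}=\frac1{m-6-2\cosh\omega}
\]
as long as the denominator is positive. In every infinite-volume limit, the Fourier transform of the correlator therefore has no pole or cut at energies below $\M_0$, where
\begin{equation}
\cosh(\M_0a)=\frac m2-3 .
\label{mass}
\end{equation}
This is a lower bound on the mass $\M$ of every state that carries quark number, and it holds whether or not the symmetry is broken.

For $r=0$ and $N_c\ge30$, we have $(n!)^{1/n}\ge(60!)^{1/60}>23.19$. Equations (\ref{m}) and (\ref{mass}) give
\begin{equation}
\M_0a>0.2\quad(\G\ge0.70),\qquad \M_0a>0.4\quad(\G\ge0.72).
\label{heavy}
\end{equation}
Since $\G_{\rm crit}\ge0.72$, the fermions are heavy on both sides of the transition. For large $N_c$, the inequality $m^2\ge8N_c\G/e$ gives the third line of Tab.~\ref{tab}.

This settles the fermionic content of the proposed scaling region for $N_c\ge30$. If $\xi/a$ diverges at $\G_{\rm crit}$, then $\M\xi$ diverges as well, and all fermions decouple from the continuum limit. If $\xi/a$ stays bounded, there is no scaling region. In neither case do the composite fermions satisfy $\M\approx\xi^{-1}\ll\Lambda$. Nor do they dissolve into light quarks at the transition, because Eq.~(\ref{heavy}) also applies to the elementary fields.

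\medskip\noindent
{\bf The transition for three colors.}
\hskip0.1cm
For $N_c\ge3$ we have $(n!)^{1/n}\ge720^{1/6}>2.993$. At $r=0$, Eq.~(\ref{mass}) then applies for all $\G\ge5.35$. At $N_c=3$ and the estimated critical coupling $\G=2N_c=6$ of Refs.~\cite{xue,xue22}, it gives $m>8.47$ and $\M_0a>0.67$.

The bound (\ref{cond}) is too weak to give a broken phase for three colors, but the form factor allows us to reach one. Applying Eq.~(\ref{per}) to the $8n$ kinetic terms of a link gives $\rho\le R(\hat\mu)$. With the same count of closed walks as before,
\[
1-\kappa\le(\A R)_{xx}=\sum_{k\ge1}\frac{(\A^k)_{xx}}{m^k}\le\frac8{m^2-64}.
\]
Take $r=2/3$ and $\G\ge9$. The bracket in Eq.~(\ref{m}) equals $1.1$, so $m^2>96$ and $\kappa>3/4$. Use Eq.~(\ref{lro}) with $z=1/J$, $\hat K(0)=20J$ and $n\ge6$:
\begin{equation}
\hat K(0)\,\Sigma^2\ge\frac94-(20I-1)>0.15 .
\end{equation}
Together with Eq.~(\ref{sym}), this proves $0<r_{\rm crit}\le2/3$ for every $N_c\ge3$ and $\G\ge67$. On the whole segment $0\le r\le2/3$ we then have $m>27$, and hence $\M_0a>3$. This is the last line of Tab.~\ref{tab}.

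\medskip\noindent
{\bf Experiments.}
\hskip0.1cm
Ref.~\cite{xue} predicts multi-jet resonances from composite fermions near $5\,$TeV, far below the cutoff. At the transitions for which Tab.~\ref{tab} gives a mass bound, $\Lambda/\M<\pi/0.4<8$. For three colors at $r=0$ and $\G\ge6$, the ratio is below $4.7$. In these cases a $5\,$TeV composite fermion requires a cutoff below $40\,$TeV, so its properties are not those of a cutoff-independent scaling limit. Color-singlet composite bosons are not subject to Eq.~(\ref{mass}). They may be light, and only operators of zero quark number can survive in a continuum limit at these transitions.

The value $5\,$TeV was obtained separately, from the zero of the running Higgs quartic coupling, and it does not enter our argument. With the effective Lagrangian of Ref.~\cite{xue}, the canonical quartic coupling obeys $m_H^2=\bar\lambda v^2$. The boundary condition imposed there is $m_H^2=2\bar\lambda v^2/\bar g_t^4$, which lowers the initial value from about $0.28$ to about $0.15$. With the standard matching, the zero is known to lie near $10^{10}\,$GeV \cite{butt}.

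We close with the limits of these results. They concern the naive-fermion action (\ref{action}) with its doublers, and do not include gauge fields. We have not determined the order of the transition or its exponents, and the interval for $\G_{\rm crit}$ is wide. For the on-site operator with $N_c=3$, we have proved neither the existence of a broken phase nor a mass bound below $\G=5.35$. Any transition with light fermions in that theory must lie at $\G<5.35$. The weight (\ref{Z}) is nonnegative, so this range can be simulated without a sign problem.

\end{document}
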